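\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\tr}{tr}

\title{Stability of the outer billiard outside\\ regular hyperbolic polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the stability problem for the outer billiard outside a regular polygon of the hyperbolic plane. Let $\rho$ be the rotation number at infinity. Every bounded set has a bounded orbit if and only if $\rho$ is irrational and $\rho(1-\rho)$ is rational. We also show that any convex polygon whose vertex half-turns generate a free product has an unbounded orbit.
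\end{abstract}

\tableofcontents

\section{Introduction}
The outer billiard map moves a point around a convex table by half-turns about points of tangency. The Moser--Neumann problem asks whether this motion is stable, or whether points can travel arbitrarily far, see \cite{Mo}. In the Euclidean plane the quasi-rational polygons are stable \cite{VS,Ko,GS}, and this class contains the regular polygons. Irrational kites, on the other hand, have unbounded orbits \cite{Sc}.

Dogru and Tabachnikov took up the problem for polygons of the hyperbolic plane \cite{DT}. There the answer depends on the size of the table, even for regular polygons. All orbits escape if the polygon is large, see \cite{DT,DO}. All orbits are periodic if it is regular with right angles \cite{DT}, and Dogru, Fischer and Munteanu extended this to the tiles of the regular two-piece tilings \cite{DFM}. To our knowledge, every hyperbolic polygon known to be stable came from a tiling, and no polygon with irrational rotation number at infinity was known to be unstable.

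In this paper we decide stability for every regular polygon, whatever its size and its number of sides. The criterion is an arithmetic condition on the rotation number. It gives infinitely many stable $n$-gons for each $n$, and it covers tables whose half-turns generate a non-discrete group. We also obtain unbounded orbits for all convex polygons outside a countable union of proper analytic subsets.

\section{Overview of the paper}
Section \ref{secdef} contains the definitions, and Section \ref{secsimp} describes a regular polygon by two matrices. Known facts are collected in Section \ref{secback} and the results are stated in Section \ref{secres}.

In Section \ref{secind} we define an induction on pairs of isometries. In Section \ref{sectrace} we show that it is periodic exactly when $\rho(1-\rho)$ is rational, and in Section \ref{secstab} we deduce stability from periodicity. The converse takes two steps. Section \ref{secconn} shows that a stable polygon must have connections between its singular lines arbitrarily far away. Section \ref{secinst} excludes them when the induction is not periodic, by using another absolute value on the field of the coefficients. Section \ref{secex} gives examples.

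\section{Outer billiard}\label{secdef}
We use the upper half-plane model. Let $P$ be a compact convex polygon with boundary oriented counterclockwise. Each side extends backward to an open half-line $\sigma_i$, which we call singular, and forward to an open half-line $\sigma_i'$.

\begin{definition}
Let $z$ lie outside $P\cup\bigcup\sigma_i$. The support line from $z$ which has $P$ on its left touches $P$ at one vertex. The point $Tz$ is the image of $z$ under the half-turn about this vertex.
\end{definition}

The map $T$ is injective and preserves area. Its inverse is undefined on the half-lines $\sigma_i'$. Orbits are followed for as long as they are defined. The map extends continuously to a piecewise M\"obius homeomorphism $f$ of the circle at infinity, whose rotation number is denoted by $\rho$. Seen from an interior point of $P$, the map $f$ turns each point by an angle in $(0,\pi)$. Thus $0<\rho<1/2$.

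\begin{definition}
The polygon is \emph{stable} if for every bounded set $Z$ the union of the orbits which meet $Z$ is bounded. An \emph{unbounded orbit} is a forward orbit which is defined at all times and is not bounded.
\end{definition}

\begin{definition}
A \emph{connection} is an orbit $z,\dots,T^sz$ with $z\in\sigma_i'$ and $T^sz\in\sigma_j$, such that the isometry equal to $T^s$ near $z$ maps the line of $\sigma_i'$ onto the line of $\sigma_j$.
\end{definition}

\section{Reduction to two matrices}\label{secsimp}
Let $P$ be a regular $n$-gon with center $O$, side length $\ell$ and exterior angle $2\varphi$. Denote by $L$ the imaginary axis, and by $H^-$ and $H^+$ the open half-planes on its left and on its right. We place $P$ on the left of $L$, with one side going from $ie^{-\ell}$ to $i$. The singular half-line $\sigma$ of this side ends at $0$. Put $\lambda=e^{\ell/2}$, $\kappa=\lambda+\lambda^{-1}>2$, and
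\[
D=\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad
S=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
R=\begin{pmatrix}\cos\varphi&\sin\varphi\\-\sin\varphi&\cos\varphi\end{pmatrix}D.
\]
Then $S$ is the half-turn about the vertex $i$. The map $R$ sends each side to the next, so it is the rotation of angle $2\pi/n$ about $O$. We have
\begin{equation}\label{eqrel}
SR=RSD^2 .
\end{equation}
We set
\[
x=\tr R=\kappa\cos\varphi=2\cos\frac\pi n,\qquad y=\tr(R^{-1}S)=\kappa\sin\varphi,\qquad \omega=n\rho .
\]
Thus $x^2+y^2=\kappa^2$, $\varphi>\pi/n$ and $\omega<n/2$.

On the cone $V=H^+\cap RH^-$ we have $T=S$. The sets $R^j(V\cup\sigma)$ partition the exterior of $P$, and $T$ commutes with $R$. So it is enough to follow orbits up to powers of $R$.

Say that a point \emph{sees} the side $j\in\mathbb Z/n\mathbb Z$ if it is not in $R^jH^-$.

\begin{lemma}\label{lemsee}
The sides seen by a point are cyclically consecutive, and there are at most $(n+1)/2$ of them. Moreover $(-\infty,0)$ subtends at $O$ an angle greater than $\pi$.
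\end{lemma}
\begin{proof}
Since $O\in H^-$, the complement of $H^-$ meets each circle centered at $O$, and the circle at infinity, in a possibly empty arc of angle less than $\pi$.
\end{proof}

\section{Background}\label{secback}
We recall the known cases.

\begin{theorem}[\cite{DT,DFM}]
If $\ell$ is large enough, then $\rho=1/n$ and all orbits escape. If $P$ is a tile of a tiling by regular $n$-gons and $m$-gons, alternating four at each vertex, then all orbits are periodic.
\end{theorem}

We need two classical facts about circle maps. The first is Denjoy's theorem in the form of \cite[Chapter VI]{He}. It implies that a piecewise M\"obius homeomorphism with irrational rotation number is conjugate to a rotation.

The second is that the rotation number is continuous and monotone in the map, and strictly monotone at irrational values \cite[Section 11.1]{KH}. If we enlarge $P$ about $O$, the lift of $f$ decreases strictly at every point. Hence, for fixed $n$, the number $\rho$ is a continuous nonincreasing function of $\ell$, which takes each irrational value at most once. It tends to $1/2$ as $\ell$ tends to $0$.

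Several of our tools come from earlier work. B\'edaride and Cassaigne \cite{BC} treat some Euclidean regular polygons by reducing $T$ to one cone and conjugating a return map to the whole map. Pairs of M\"obius maps, and their time-reversal symmetry, belong to the renormalization theory of circle maps with a break, see \cite{KK,GK}. The trace function below is a Markoff map in the sense of Bowditch \cite{Bo}. The alternative between bounded and escaping traces is modeled on \cite{Su,Bo}. We prove all that we use from these methods.

\section{Results}\label{secres}
\subsection{Stability}
\begin{theorem}\label{thmain}
A regular polygon of the hyperbolic plane is stable if and only if
\[
\rho\notin\mathbb Q\qquad\text{and}\qquad\rho(1-\rho)\in\mathbb Q .
\]
\end{theorem}

\subsection{Unbounded orbits}
\begin{theorem}\label{thunb}
A convex polygon of the hyperbolic plane has an unbounded orbit in each of the following cases.
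\begin{itemize}
\item The number $\rho$ is rational.
\item The half-turns about the vertices generate the free product of $n$ groups of order two.
\end{itemize}
The second case holds outside a countable union of proper analytic subsets of the space of $n$-gons. It also holds for every regular polygon with $\cosh\ell$ transcendental.
\end{theorem}

The interval $(1/n,1/2)$ contains infinitely many irrational numbers $\frac12-\sqrt r$ with $r\in\mathbb Q$. So the two theorems give the following.

\begin{corollary}
For each $n\geq3$, the side lengths for which the regular $n$-gon has no unbounded orbit form a countably infinite set.
\end{corollary}

\begin{remark}
Two points are not settled here. We do not classify the stable polygons which are not regular. Also, suppose that $P$ is regular, $\cosh\ell$ is algebraic and $\rho(1-\rho)$ is irrational. For these at most countably many polygons we prove that some bounded set has an unbounded orbit, but not that a single point does.
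\end{remark}

\section{Induction}\label{secind}
\subsection{Pairs}
\begin{definition}
A \emph{pair} consists of two matrices $A,B\in SL_2(\mathbb R)$ such that $BA=ABD^2$. The map of the pair acts by $A$ on $H^-$ and by $B$ on $H^+$. The pair is \emph{admissible} if
\[
0<\tr A<\kappa<\tr B\qquad\text{and}\qquad B0<0<A0 .
\]
\end{definition}

By \eqref{eqrel}, $(R,R^jS)$ is a pair. If $(A,B)$ is a pair, so are $(A,A^{\pm1}B)$ and $(B^{\pm1}A,B)$. The maps $AB$ and $BA$ give the same images of $0$, $\infty$, $H^-$ and $H^+$.

\begin{lemma}\label{lemform}
Let $(A,B)$ be a pair with nonzero traces $a,b$, and let $c=\tr(A^{-1}B)$. Then
\[
A=\frac a\kappa\begin{pmatrix}1&u\\u'&1\end{pmatrix}D,\qquad
B=\frac b\kappa\begin{pmatrix}1&w\\w'&1\end{pmatrix}D^{-1},
\]
where $u=A0$, $w=B0$ and
\[
uu'=1-\frac{\kappa^2}{a^2},\qquad ww'=1-\frac{\kappa^2}{b^2},\qquad uw'=1-\frac{\lambda\kappa c}{ab}.
\]
\end{lemma}
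\begin{proof}
We have $B^{-1}AB=AD^{-2}$ and $A^{-1}BA=BD^2$. Taking traces gives $A_{11}=\lambda^2A_{22}$ and $B_{22}=\lambda^2B_{11}$ for every pair. This is the stated form, and the determinants give $uu'$ and $ww'$. Since $(A,A^{-1}B)$ is a pair, the upper left entry of $A^{-1}B$ is $c/(\lambda\kappa)$. It also equals $ab(1-uw')/(\lambda\kappa)^2$.
\end{proof}

Hence $a,b,c$ determine an admissible pair up to conjugacy by a dilation $z\mapsto\theta z$. The signs of the entries of an admissible pair are
\[
A:\begin{pmatrix}+&+\\-&+\end{pmatrix},\qquad B:\begin{pmatrix}+&-\\-&+\end{pmatrix}.
\]
In particular
\begin{equation}\label{eqB}
BH^-\subset H^-,\qquad B^{-1}H^+\subset H^+ .
\end{equation}

\begin{lemma}\label{lemstep}
If $(A,B)$ is admissible, one of three cases occurs.
\begin{itemize}
\item $\tr AB>\kappa$, $AB0<0$, and $(A,AB)$ is admissible. This is a step of \emph{type 1}.
\item $\tr AB<\kappa$, $AB0>0$, and $(BA,B)$ is admissible. This is a step of \emph{type 2}.
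\item $\tr AB=\kappa$ and $AB0=0$. The induction stops.
\end{itemize}
\end{lemma}
\begin{proof}
The lower row of $AB$ has signs $(-,+)$. Since $(A,AB)$ is a pair, both diagonal entries of $AB$ are positive, and the product of the other two is $(\tr AB)^2/\kappa^2-1$.
\end{proof}

\subsection{Labels}
Lift $f$ and $R$ to commuting maps $\tilde f,\tilde R$ of the universal cover of the circle, with translation numbers $\rho$ and $1/n$. We view the real axis as an interval of this cover. The map $F_{p,q}=\tilde R^{-p}\tilde f^q$ has translation number $(q\omega-p)/n$.

\begin{definition}
A pair with $B0<0<A0$ has \emph{labels} $(p,q)$ and $(p',q')$ if $A=F_{p,q}$ on $[B0,0]$ and $B=F_{p',q'}$ on $[0,A0]$.
\end{definition}

In this case $q\omega\geq p$ and $q'\omega\leq p'$. Moreover $AB0=F_{p+p',q+q'}(0)$, and
\begin{equation}\label{eqint}
B[0,A0]=[B0,AB0],\qquad A[B0,0]=[AB0,A0].
\end{equation}
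So we may replace $B$ by $AB$ if $AB0<0$, or $A$ by $BA$ if $AB0>0$, and the new matrix has the label $(p+p',q+q')$. If $AB0=0$, then $\omega=(p+p')/(q+q')$. We write labels as fractions.

\subsection{The first pair}
The numbers $t(j)=\tr(R^{-j}S)$ satisfy $t(j+1)+t(j-1)=x\,t(j)$, so
\begin{equation}\label{eqtj}
t(j)=y\,\frac{\sin(j\pi/n)}{\sin(\pi/n)} .
\end{equation}
Let $k$ be the largest integer less than $n/2$ such that $t(k)<\kappa$. Since $y<\kappa$, we have $k\geq1$. Put
\[
C=R^{k-n}S,\qquad G=C^{-1},\qquad
A_0=\begin{cases}R&\text{if } n>2k+1,\\ CR&\text{if } n=2k+1,\end{cases}
\qquad B_0=A_0C .
\]

\begin{lemma}\label{lemfirst}
Assume $\omega\notin\mathbb Z$. Then $(G,B_0)$ is admissible, and a step of type 2 turns it into $(A_0,B_0)$. The labels of $(A_0,B_0)$ are $-1/0$ and $n-k-1$ if $n>2k+1$. They are $k$ and $n/2$ if $n=2k+1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemsee}, $C0=R^k\infty<0$. Since $f=S$ on $[0,R0]$, the pair $(R,C)$ has labels $(-1,0)$ and $(n-k,1)$. We have $\tr C=t(k)\in(0,\kappa)$, so the diagonal of $C$ is positive and $G0>0$. As $A_0=B_0G$, it remains to see that $(A_0,B_0)$ is admissible.

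Suppose $n>2k+1$. Then $B_00=R^{k+1}\infty<0$ by Lemma \ref{lemsee}. Also $\tr B_0=t(k+1)\geq\kappa$: this follows from the choice of $k$ if $k+1<n/2$, and from $\varphi>\pi/n$ if $k+1=n/2$. Equality would give $B_0\infty=\infty$, that is $R^{k+1}0=f(0)$, and $\omega$ would be an integer.

Suppose $n=2k+1$. Then $\tr A_0=t(k)$, and $A_0\infty=R^{k+1}0<0$ by Lemma \ref{lemsee}. Lemma \ref{lemform} gives $A_00>0$. So $(A_0,C)$ has labels $k$ and $k+1$, and $\omega<n/2$ forces $B_00<0$. Finally \eqref{eqtj} gives $(2-x)t(k)^2=y^2=\kappa^2-x^2$. Hence $\tr B_0=t(k)^2-x>\kappa$.
\end{proof}

We put $(A_{-1},B_{-1})=(G,B_0)$ and define $(A_j,B_j)$ by Lemma \ref{lemstep}. Step $j$ leads from index $j$ to index $j+1$. We denote by $\Phi_j$ the map of the pair, and we put $I_j=[B_j0,A_j0]$. For $j\geq0$ the labels $g_j,h_j$ bound a Farey interval which contains $\omega$. Each step cuts this interval at its mediant. If $\omega$ is irrational, the induction never stops and both types occur infinitely often.

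\subsection{Link with the outer billiard}
Let $\Psi$ be the map of $(R,C)$ and let $I=[C0,R0]$. Closeness to an interval is meant in the Euclidean metric. For an orbit starting on $\sigma$, we let $T$ act first by $S$ and $\Psi$ act first by $C$.

\begin{lemma}\label{lemlink}
Fix $j\geq0$, and let $z\in V\cup\sigma$.
\begin{enumerate}
\item While the $\Psi$-orbit of $z$ stays close enough to $I$, it is the $T$-orbit of $z$ up to powers of $R$. It ends on $L$ when the $T$-orbit ends on a singular half-line. It stays as close to $I$ as we wish if the $T$-orbit stays far enough from $P$.
\item Close enough to $I_j$, each step of $\Phi_j$ is a sequence of steps of $\Psi$ through points close to $I$.
\item A $\Psi$-orbit which has both ends on $L$ and stays close enough to $I$ applies a product of the matrices $A_j$ and $B_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $V$ we have $C=R^kT$. Moreover $C[0,R0]=[C0,RC0]$ and $RC0<R0$. So if $z$ is far from $P$, then $Cz$ is close to $I$ and lies in $H^-\cup\sigma\cup V$. In $H^-$ the map $\Psi$ applies $R$. This carries $[C0,0]$ to the right, until the point falls in $\sigma\cup V$ after fewer than $n$ steps. This proves the first item.

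For the others it is enough to treat one replacement, say of $B$ by $AB$. By \eqref{eqint}, a point reached by $B$ is close to $[B0,AB0]$, and $AB0<0$. So it lies in $H^-$, it is not an end of the orbit, and the next matrix is $A$. After these points are deleted, the others are close to $[AB0,A0]$ and form an orbit of the pair $(A,AB)$. The replacement of $A$ by $BA$ is symmetric.
\end{proof}

\section{Traces}\label{sectrace}
\subsection{The trace function}
We use the Farey tessellation, whose set of vertices is $\mathbb Q\cup\{\infty\}$.

\begin{definition}
The \emph{trace function} $t$ is defined by $t(\infty)=x$, $t(0)=0$, $t(1)=y$, and
\[
t(r)+t(r')=t(g)t(h)
\]
whenever $ghr$ and $ghr'$ are the two triangles on an edge $\{g,h\}$.
\end{definition}

This agrees with \eqref{eqtj}. Each value is a polynomial in $x,y$ with integer coefficients. The rule preserves the equation
\begin{equation}\label{eqmark}
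t(g)^2+t(h)^2+t(r)^2-t(g)t(h)t(r)=\kappa^2,
\end{equation}
which therefore holds on every triangle. By the identity $\tr AB+\tr A^{-1}B=\tr A\tr B$, the traces of $A_j$, $B_j$ and $A_jB_j$ are the values of $t$ at $g_j$, $h_j$ and their mediant. An element of $PGL_2(\mathbb Z)$ which preserves $t$ at the vertices of one triangle preserves $t$ everywhere. By \eqref{eqtj}, this applies to the reflection $\iota(r)=n-r$.

Until the end of Section \ref{secstab} we assume that $\omega$ is irrational. The first steps of the induction give $k<\omega<k+1$. Let $\Lambda$ be the geodesic from $n-\omega$ to $\omega$. Number the Farey edges which it crosses as $e_j$, $j\in\mathbb Z$, so that $e_j=\{g_j,h_j\}$ for $j\geq0$. Then $e_{-1}=\{n-k,h_0\}$, and $t(n-k)=\tr G$.

\begin{lemma}\label{lemriver}
On each edge $e_j$ we have $t>\kappa$ at the end which lies in $(\omega,n-\omega)$, and $0<t<2$ at the other end.
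\end{lemma}
\begin{proof}
Every edge crossed by $\Lambda$ is $e_j$ or $\iota e_j$ for some $j\geq0$. So by admissibility we only need $\tr A_j<2$. The matrix $A_j$ is created by a step of type 2 and is replaced at the next such step. Between them the sequence $b_s=\tr(A_j^sB_j)$ is positive, starts below $\kappa$, passes above $\kappa$, and ends below $\kappa$. It is therefore not convex. Since $b_{s+1}+b_{s-1}=b_s\tr A_j$, we get $\tr A_j<2$.
\end{proof}

\subsection{Periodicity}
\begin{proposition}\label{propper}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\rho(1-\rho)$ is rational.
\item[(b)] $t$ is invariant under a nontrivial translation along $\Lambda$ which belongs to $PSL_2(\mathbb Z)$.
\item[(c)] The triple $(\tr A_j,\tr B_j,\tr A_jB_j)$ is the same for two indices $j\geq0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Clearly (b) implies (c). Assume (c), and let $M\in SL_2(\mathbb Z)$ send the labels of the first index to those of the second. Then $M\neq\pm\mathrm{Id}$ and $M$ preserves $t$. A triangle has at most two sides along which $t-\kappa$ changes sign. So by Lemma \ref{lemriver}, the function $t$ and one edge of the chain $(e_j)$ determine the whole chain. Thus $M$ shifts the chain, and fixes $\omega$ and $n-\omega$. These numbers are the roots of a rational quadratic polynomial, which gives (a).

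Assume (a). We look for a second reflection which preserves $t$. The numbers $\omega$ and $n-\omega$ are conjugate quadratic irrationals, so $\Lambda$ is the axis of a hyperbolic element of $SL_2(\mathbb Z)$. Conjugating $\iota$ by a power of this element gives a reflection $\iota'\in PGL_2(\mathbb Z)$. It preserves each side of $\Lambda$ and sends $e_s$ to $e_{J-s}$, where $J$ is as large as we wish.

Let $j=\lfloor J/2\rfloor$. Let $r$ be the mediant of $e_j$, and $r'$ the other vertex opposite to $e_j$. If $J$ is even, $\iota'$ fixes $g_j,h_j$ and exchanges $r,r'$. If $J$ is odd, it fixes one of $g_j,h_j$ and exchanges the other with $r$. In both cases $\iota'r\in\{g_j,h_j,r'\}$, and $\iota'$ preserves a trace function as soon as
\begin{equation}\label{eqsym}
t(r)=t(\iota'r).
\end{equation}

Now let the side length vary in a compact neighborhood of $\ell$. The values of $n\rho$ fill a neighborhood of $\omega$, and we take $J$ so large that it contains $[g_j,h_j]$. Consider the lengths for which $n\rho\in(g_j,h_j)$. They form an interval, and for all of them the induction passes through $e_0,\dots,e_j$.

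On this interval the traces met up to $e_j$ are bounded, and $\kappa$ is bounded away from $2$. Also $t(g_j)$ is bounded away from $0$. Indeed, by \eqref{eqmark}, the two values opposite to $e_s$ have product $t(g_s)^2+t(h_s)^2-\kappa^2>t(g_s)^2$, and we use this for $s=0,\dots,j-1$.

Write $a=t(g_j)$ and $b=t(h_j)$. We compare $t(r)$ with $a$, $b$ and $t(r')$ at two lengths with irrational rotation numbers.
\begin{itemize}
\item Let $n\rho$ be close to $g_j$, so that many steps of type 1 follow. The sequence $b_s=\tr(A_j^sB_j)$ then stays above $\kappa$ for a long time, and it is concave since $a<2$. If $b_1\leq b_0$, then \eqref{eqmark} gives
\[
b_0(b_1-b_2)\geq(b_0-b_1)^2+(2-a)b_0b_1=\kappa^2-a^2>\kappa^2-4 .
\]
By concavity this bounds the number of steps. Hence $b_1>b_0$, and so $b_0>b_{-1}$. Thus $t(r)=b_1$ is the largest of the four values.
\item Let $n\rho$ be close to $h_j$, so that many steps of type 2 follow. The sequence $a_s=\tr(B_j^sA_j)$ then stays in $(0,\kappa)$ for a long time. If $a_1\geq a_0$, then $a_s\geq(\kappa-1)^{s-1}a$, which bounds the number of steps. Hence $a_1<a_0$, and $a_0<a_{-1}$ by convexity. Thus $t(r)=a_1$ is the smallest of the four values.
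\end{itemize}
So \eqref{eqsym} holds at some intermediate length $\ell^*$. The trace function of $\ell^*$ is invariant under $\iota$ and $\iota'$. The images of $e_0,\dots,e_j$ under the group they generate are all the edges $e_s$. Therefore the induction for $\ell^*$ follows this chain forever, and $\ell^*$ has rotation number $\omega/n$. An irrational value is taken only once, so $\ell^*=\ell$. Thus $t$ is invariant under $\iota'\iota$, which proves (b).
\end{proof}

\section{Proof of Theorem \ref{thmain}: stability}\label{secstab}
Lemma \ref{lemlink} applies to $\Phi_j$ only in an unspecified neighborhood of $I_j$. We first replace this neighborhood by two explicit cones. We then find an invariant region inside them.

\subsection{Cones}
For $j\geq0$, let $m<j$ be the index of the last step of type 2, and put $G_j=A_m$. Thus $G_0=G$. With $s=j-m$ we have
\[
A_j=B_mG_j,\qquad B_j=A_j^{s-1}B_m .
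\]
By \eqref{eqB}, this gives
\begin{equation}\label{eqnest}
A_j^{-1}H^+\subset G_j^{-1}H^+,\qquad A_jH^-=G_jB_mH^-\subset G_jH^- .
\end{equation}
We define two cones and their union:
\[
U_j^-=H^-\cap G_j^{-1}H^+,\qquad U_j^+=H^+\cap A_jH^-,\qquad U_j=U_j^-\cup U_j^+ .
\]
Their arcs at infinity are $(G_j^{-1}0,0)$ and $(0,A_j0)$.

\begin{lemma}\label{lemrot}
If $A_jB_j0<A_j^{-1}\infty$, then $B_jU_j^+\subset G_j^{-1}H^+$.
\end{lemma}
\begin{proof}
Let $X=G_jB_m=A_jD^{-2}$, so that $G_jB_j=X^s$. By Lemma \ref{lemriver}, $X$ is a rotation. Let $\psi\in(0,2\pi)$ be its counterclockwise angle. Its center has real part $(X_{11}-X_{22})/(2X_{21})$, which is positive by Lemma \ref{lemform}.

By \eqref{eqint}, the points $B_m0,A_jB_m0,\dots,A_j^sB_m0$ increase. By the hypothesis and \eqref{eqnest}, they lie to the left of the pole $G_j^{-1}\infty$. Applying $G_j$ gives
\[
0<X0<X^20<\dots<X^{s+1}0<\infty .
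\]
So $(0,\infty)$ subtends at the center of $X$ an angle greater than $(s+1)\psi$. Since $H^+$ is convex and contains this center, it meets each circle about the center in an arc of at least the same angle.

Let $z\in U_j^+$. Then $X^{-1}z\in H^-$ and $z\in H^+$, so $z$ is within an angle $\psi$ of the beginning of such an arc. Hence $G_jB_jz=X^sz\in H^+$.
\end{proof}

\begin{lemma}\label{lemcone}
We have $U_{j+1}^\pm\subset U_j^\pm$. On one cone of $U_{j+1}$ we have $\Phi_{j+1}=\Phi_j$. The other is mapped by $\Phi_j$ into a cone of $U_j$, and on it $\Phi_{j+1}=\Phi_j^2$.
\end{lemma}
\begin{proof}
In a step of type 2 we have $G_{j+1}=A_j$. The inclusions follow from \eqref{eqnest}, and $A_jU_{j+1}^-=U_j^+$.

In a step of type 1 the cones do not change. We have $B_jU_j^+\subset B_{j+1}H^-\subset H^-$. Moreover $A_jB_j0<0<A_j^{-1}\infty$, so Lemma \ref{lemrot} gives $B_jU_j^+\subset U_j^-$.
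\end{proof}

\subsection{An invariant region}
Assume now that $\rho(1-\rho)$ is rational. By Proposition \ref{propper} and Lemma \ref{lemform}, there are $N\geq1$ and a dilation $\gamma$ such that
\[
A_{j+N}=\gamma A_j\gamma^{-1},\qquad B_{j+N}=\gamma B_j\gamma^{-1}\qquad(j\geq-1).
\]
The ratio of $\gamma$ is less than $1$, since $A_j0$ decreases at each step of type 2. We put $G_{-1}=\gamma^{-1}G_{N-1}\gamma$. By conjugacy, Lemmas \ref{lemrot} and \ref{lemcone} then hold for $j=-1$ too. Let
\[
Q=\bigcap_{s=0}^kR^sH^-,\qquad E=Q\cup GQ\cup A_0Q .
\]

\begin{lemma}\label{leminv}
We have $U_0^+\subset V\cap E$, $E\subset U_{-1}\cup L$, and $\Phi_{-1}(E\setminus L)\subset E\cup L$.
\end{lemma}
\begin{proof}
Since $G^{-1}H^+=R^kH^-$, we have $Q\subset U_0^-\subset U_{-1}^-$ and $GQ\subset U_{-1}^+$. So $\Phi_{-1}$ maps $Q$ onto $GQ$, and $GQ$ onto $A_0Q$. To treat $A_0Q$ we use three inclusions:
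\begin{equation}\label{eqthree}
RQ\subset Q\cup V\cup L,\qquad V\cap GH^-\subset GQ,\qquad U_0^+\subset V\cap GH^- .
\end{equation}
The first is immediate. For the second, let $z\in V\cap GH^-$. Then $Cz$ lies in $H^-$ and in $CV=R^kH^-\cap R^{k+1}H^+$. It sees the side $k+1$, but not the sides $0$ and $k$, so it is in $Q$ by Lemma \ref{lemsee}.

For the third, \eqref{eqnest} gives $U_0^+\subset GH^-$. If $n>2k+1$, then $U_0^+=V$. If $n=2k+1$, a point of $U_0^+=H^+\cap R^{k+1}H^+$ sees the sides $0$ and $k+1$. By Lemma \ref{lemsee} it cannot also see the side $1$, so it is in $V$. This proves \eqref{eqthree}, and in particular $U_0^+\subset V\cap GQ$.

If $n>2k+1$, then $A_0Q=RQ\subset Q\cup GQ\cup L$ and we are done.

Let $n=2k+1$ and $z\in A_0Q$. If $z\in H^+$, then $z\in U_0^+\subset GQ$, and this case is already treated. If $z\in H^-$, then
\[
\Phi_{-1}z=Gz\in RQ\cap GH^-\subset Q\cup GQ\cup L .
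\]
It remains to see that $z\in U_{-1}^-$. We have $z\in B_{-1}U_{-1}^+$, and
\[
A_{-1}B_{-1}0=RC0<R0\leq R^k0=A_{-1}^{-1}\infty ,
\]
where $R0\leq R^k0$ holds because $G^{-1}\infty$ is positive. So Lemma \ref{lemrot} applies with $j=-1$.
\end{proof}

\subsection{End of the proof}
Let $Z$ be a disc centered at $O$, and let $j=mN-1$ with $m$ large. By Lemma \ref{leminv}, the $\Phi_j$-orbit of a point of $\gamma^mU_0^+$ stays in $\gamma^mU_{-1}=U_j$ until it meets $L$.

By Lemma \ref{lemcone}, each cone of $U_j$ is moved as a whole by $\Phi_0$ until the step of $\Phi_j$ is completed. Call these successive images the floors. They are isometric to the two cones of $U_{-1}$, so their angles do not depend on $m$. Their arcs at infinity lie in $I_0$, and are images of the arcs of $U_j$ under maps $F_{p,q}$.

The maps $F_{p,q}$ are equicontinuous by Denjoy's theorem, so these arcs are uniformly small when $m$ is large. A cone of fixed angle has Euclidean diameter at most a constant times the length of its arc. Thus all the floors are as close to $I_0$ as we wish. Since $\gamma^mU_0^+\subset U_0^+\subset V$, Lemma \ref{lemlink} gives an $m$ such that no forward $T$-orbit starting in $\gamma^mU_0^+$ meets $Z$.

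The map $f$ is minimal, so every point at infinity reaches the open arc of $\gamma^mU_0^+$. By compactness and continuity at infinity, there is a disc $Z'$ centered at $O$ with the following property. An orbit starting outside $Z'$ ends, or reaches $\gamma^mU_0^+$, before it can meet $Z$. So no orbit goes from the outside of $Z'$ to $Z$.

A reflection of $P$ conjugates $T$ to $T^{-1}$. Hence no orbit goes from $Z$ to the outside of $Z'$ either, and $P$ is stable. \qed

\section{Connections}\label{secconn}
In this section $P$ is any convex polygon. Fix a side, with half-lines $\sigma$ and $\sigma'$. Let $S_-$ and $S_+$ be the half-turns about its first and last vertices. They are the two branches of $T$ along $\sigma$, and the two branches of $T^{-1}$ along $\sigma'$.

\subsection{Recurrence along singular lines}
An induced interval exchange has few discontinuities, because each discontinuity of the original map is pulled back only once. We use the same observation with length in place of cardinality.

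\begin{lemma}\label{lemrec}
For almost every $p\in\sigma$ and for each sign, if the forward orbit of $S_\pm p$ is defined at all times and bounded, then it accumulates at $p$. The same holds for $T^{-1}$ and $\sigma'$.
\end{lemma}
\begin{proof}
Suppose not, and fix a sign for which the statement fails. Then there are $\delta>0$, a disc $Z$, a segment $J\subset\sigma$ of length $\delta$ and a set $J_0\subset J$ of positive length with the following property. For $p\in J_0$, the orbit of $S_\pm p$ is defined at all times, stays in $Z$, and keeps a distance at least $3\delta$ from $J$.

Let $W$ be the union of the open segments of length $\delta$ perpendicular to $J$, on the side where $T=S_\pm$. We may take $\delta$ so small that $T=S_\pm$ on all of $W$. Let $Z'$ be the $\delta$-neighborhood of $Z$.

Let $\Delta$ be the set of points of $W$ whose orbit ends in $Z'\cap\bigcup\sigma_i$ without returning to $W$. The map which sends such a point to the end of its orbit is injective, and it is an isometry on each of countably many pieces. Hence $\Delta$ has finite length. So the length of the part of $\Delta$ within distance $\varepsilon$ of $J$ tends to $0$ with $\varepsilon$. Orthogonal projection onto $J$ does not increase length. Thus, for some $\varepsilon<\delta$ and a set of $p\in J_0$ of positive length, the perpendicular segment of length $\varepsilon$ at $p$ misses $\Delta$.

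Such a segment is never cut. Indeed, by induction, each of its images is attached to a point of the orbit of $S_\pm p$. It therefore lies in $Z'\setminus W$, and it misses the singular half-lines by the definition of $\Delta$. The union of these segments has positive area, and its forward images are disjoint subsets of $Z'$. This is impossible.
\end{proof}

\begin{proposition}\label{propconn}
Let $K$ be a closed set, possibly empty, which meets every connection. For almost every $q\in\sigma'$, either $q$ has an unbounded orbit, or the closure of its forward orbit meets $K$.
\end{proposition}
\begin{proof}
Put $q_0=q$, $p_{m+1}=S_-q_m\in\sigma$ and $q_{m+1}=S_+p_{m+1}\in\sigma'$. The map $S_+S_-$ is a translation, so $q_m$ tends to infinity.

Two distinct lines meet at most once. So only countably many points of $\sigma'$ have a forward orbit which ends without being a connection. The same holds for backward orbits from $\sigma$. For almost every $q$, none of the points $p_m,q_m$ is of this kind, and none is exceptional for Lemma \ref{lemrec}.

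Suppose that the closure $Y$ of the forward orbit of $q$ is compact and misses $K$. Assume that the forward orbit of $q_m$ lies in $Y$, which is true for $m=0$. This orbit is not a connection, so it is defined at all times. Since $q_m=S_-p_{m+1}$, it accumulates at $p_{m+1}$. The maps $T^{-s}$ are continuous wherever they are defined, so the backward orbit of $p_{m+1}$ lies in $Y$.

This orbit too is defined at all times. Since $p_{m+1}=S_+q_{m+1}$, it accumulates at $q_{m+1}$. Hence the forward orbit of $q_{m+1}$ lies in $Y$. By induction $Y$ contains every $q_m$, a contradiction.
\end{proof}

\begin{corollary}\label{corconn}
If a compact set meets every connection, then $P$ is not stable.
\end{corollary}
\begin{proof}
If $P$ were stable, the orbit of every distant point of $\sigma'$ would be bounded and would miss a neighborhood of this compact set.
\end{proof}

\subsection{Proof of Theorem \ref{thunb}}
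Suppose that $\rho$ is rational, so that some iterate $f^s$ has a fixed point. At each break of $f$ the right derivative is smaller than the left one, so $f^s$ is not the identity. Thus some fixed point attracts on one side.

Send this point to $\infty$, with the attracting side along the positive reals. For large $c$, all points of $(c,\infty)$ use the same $s$ vertices. By convexity, so do all points of the half-plane $\operatorname{Re}z>c$. There $T^s$ is an affine map which moves each point of $[c,\infty)$ to the right. It maps the half-plane into itself, and all its orbits tend to infinity.

Suppose now that the half-turns $s_1,\dots,s_n$ generate a free product. Consider a connection from the side with vertices $i,i+1$ to the side with vertices $j,j+1$. Its isometry is a nonempty reduced word $g=s_{i_m}\cdots s_{i_1}$. The two support lines from a point touch $P$ at different vertices, so $i_1\notin\{i,i+1\}$ and $i_m\notin\{j,j+1\}$.

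The elements $s_is_{i+1}$ and $g^{-1}s_js_{j+1}g$ are translations along the same line, so they commute. But their two products are different reduced words. Hence there is no connection, and Proposition \ref{propconn} applies with $K=\emptyset$.

Finally, let $P$ be regular with large circumradius $r$. Its vertices lie on the boundaries of $n$ disjoint half-planes, so the ping-pong lemma gives a free product. Therefore each nonempty reduced word is trivial only on a proper analytic subset of the space of $n$-tuples of points. For regular polygons with a fixed center, the entries of such a word are Laurent polynomials in $e^r$ with algebraic coefficients. So the word is not trivial when $e^r$ is transcendental. As $\sinh(\ell/2)=\sinh r\,\sin(\pi/n)$, this is the case when $\cosh\ell$ is transcendental. \qed

\section{Proof of Theorem \ref{thmain}: instability}\label{secinst}
Let $P$ be regular and stable. By Theorem \ref{thunb}, $\rho$ is irrational and $\cosh\ell$ is algebraic. So $\lambda$ and the entries of all our matrices lie in a number field $\mathbb K$. Write $a_j=\tr A_j$ and $b_j=\tr B_j$. We prove condition (c) of Proposition \ref{propper}.

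\begin{lemma}\label{lemword}
For every $j\geq0$, some nonempty product of the matrices $A_j$ and $B_j$ preserves $\{0,\infty\}$.
\end{lemma}
\begin{proof}
By Corollary \ref{corconn}, there are connections which stay arbitrarily far from $P$. After applying a power of $R$, such a connection starts at $Sz$ with $z\in\sigma\subset L$. By Lemma \ref{lemlink}, the $\Psi$-orbit of $z$ ends on $L$ and applies a product of $A_j$ and $B_j$. By the definition of a connection, this product maps $L$ onto $L$.
\end{proof}

\begin{lemma}\label{lemplace}
For each absolute value $|\cdot|_v$ of $\mathbb K$, there is a constant $C_v$ such that $\min(|a_j|_v,|b_j|_v)\leq C_v$ for all $j\geq0$.
\end{lemma}
\begin{proof}
Let $C_v\geq|a_0|_v$ be large, and suppose that $j$ is the first index at which the inequality fails. The number $c=\tr(A_j^{-1}B_j)$ is the trace dropped at step $j-1$, so $|c|_v\leq C_v$.

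Use Lemma \ref{lemform}, and conjugate by a diagonal matrix so that $u=1$. Then $u'$, $w$ and $w'$ are as close to $1$ for $|\cdot|_v$ as we wish, provided $C_v$ is large enough. The two matrices act on the projective line over $\mathbb K$ by
\[
z\mapsto\frac{\lambda^2z+1}{u'\lambda^2z+1},\qquad
z\mapsto\frac{\lambda^{-2}z+w}{w'\lambda^{-2}z+1}.
\]
Since $\lambda^2\neq-1$, we can fix in advance a disc $\Omega=\{|z-1|_v\leq\varepsilon\}$ at positive distance from $0$ and from $-\lambda^{\pm2}$. For $C_v$ large, both maps send $\Omega\cup\{0,\infty\}$ into $\Omega$. So does every nonempty product of them. This contradicts Lemma \ref{lemword}.
\end{proof}

Consider the infinitely many $j\geq1$ for which steps $j-1$ and $j$ have different types. Each end $r$ of $e_j$ then belongs to two consecutive edges $\{r,r_1\}$ and $\{r,r_2\}$ of the chain. By Lemma \ref{lemplace}, either $|t(r)|_v\leq C_v$, or $|t(r_1)|_v$ and $|t(r_2)|_v$ are both at most $C_v$. In the second case we bound $|t(r)|_v$ by equation \eqref{eqmark}, which is monic in $t(r)$.

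Thus, for these $j$, the numbers $a_j$ and $b_j$ are bounded at every place of $\mathbb K$. They lie in $\mathbb Z[x,y]$, so they are integral outside a fixed finite set of places. Hence they have a common denominator and bounded conjugates, and they take finitely many values. By \eqref{eqmark}, so does $\tr A_jB_j$. This proves (c), and Proposition \ref{propper} shows that $\rho(1-\rho)$ is rational. \qed

\section{Examples}\label{secex}
\begin{example}
For the right-angled regular $n$-gon, $n\geq5$, the formula of \cite{DT} is
\[
\rho=\frac{n-\sqrt{n(n-4)}}{2n}.
\]
Here $\rho(1-\rho)=1/n$, in agreement with Theorem \ref{thmain}.
\end{example}

\begin{example}
Take the square with $\cosh\ell=(3+\sqrt2)/4$. Then $x=\sqrt2$, $y^2=(3+\sqrt2)/2$ and $\kappa^2=2+y^2$. We find
\[
t(1)=y<2,\qquad t(3/2)=\sqrt2\,(y^2-1)<2,\qquad t(5/3)=t(2)=\sqrt2\,y>\kappa .
\]
So $t$ is invariant under the reflection which fixes $3/2$ and exchanges $2$ and $5/3$. This reflection and $\iota$ preserve the geodesic with ends $2\pm1/\sqrt8$. As in the proof of Proposition \ref{propper}, the induction follows this geodesic. Hence
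\[
\rho=\frac12-\frac{\sqrt2}{16},\qquad\rho(1-\rho)=\frac{31}{128},
\]
and the square is stable.

The number $y^2$ has norm $7/4$, so it is not an algebraic integer. Thus $R^{-1}S$ is a rotation of infinite order. Its fourth power is a product of the four half-turns. The group generated by the half-turns of this stable square is therefore not discrete.
\end{example}

\end{document}
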